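\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shT}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sqM}{\overline{\shM}}
\newcommand{\fX}{\mathfrak{X}}
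\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Toroidal crossings and normal crossing stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14A21, 14D06, 14M25}

\begin{abstract}
Schr\"oer and Siebert showed that a log atlas on a space with toroidal
crossings contains a global log structure if and only if a certain
invertible sheaf on the singular locus extends, provided that the toric
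models are Gorenstein and regular in codimension two. We show that
neither hypothesis can be dropped from this statement, and that both
become superfluous if one works on normal crossing stacks over the
space. The resulting classification holds for arbitrary toric models,
multiplicities, and ground fields. For reduced spaces we also prove that
log structures with given ghost sheaf extend across subsets of
codimension three, except for toric models that we determine exactly.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A variety with normal crossings carries an invertible sheaf $\shT^1$ on
its singular locus. Friedman \cite{Friedman} observed that this sheaf is
trivial for the central fiber of a semistable degeneration, and named
this property \emph{d-semistability}. F.~Kato showed that $\shT^1$ is
trivial if and only if there is a log structure of semistable type, and
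that it extends to the whole variety if and only if there is a log
structure of embedding type (\cite{FKato}, Theorem 11.7). Olsson
\cite{Olsson03} treated families, and Li \cite{Li} studied semistable
log structures on products of normal crossings with multiplicities.

Schr\"oer and Siebert \cite{SS} carried the theory over to
\emph{toroidal crossings}, that is, spaces $X$ modeled on the boundaries
of toric varieties. They fix a \emph{log atlas} $\shG$, which prescribes
the local isomorphism classes of a log structure, and attach to it an
invertible sheaf on the singular locus, the \emph{restricted conormal
sheaf}. Their main theorem says that $\shG$ contains a global log
structure if and only if this sheaf extends to $X$ (\cite{SS}, Theorems
5.3 and 7.5). The toric models have to be Gorenstein and regular in
codimension two. Gross and Siebert \cite{GS}, Felten, Filip and Ruddat
\cite{FFR}, and Corti and Ruddat \cite{CR} describe log structures over
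the standard log point. They need neither an atlas nor regularity in
codimension two. But their spaces are reduced, their models are
Gorenstein, and their results generalize the triviality of $\shT^1$
rather than its extendibility.

Our first aim is to solve the existence problem for arbitrary toric
models. The criterion of \cite{SS} then fails, however one defines the
invertible sheaf. In Section \ref{examples} we give a surface with
Gorenstein models on which every invertible sheaf on the singular locus
extends, although the atlas has no global log structure. We also give a
projective surface, with models regular in codimension two, for which
the obstruction has nonzero image in $H^2(X,\O_X^\times)$.

The remedy is to change the space. By Cox's quotient construction, the
boundary of a toric variety is the moduli space of an Artin stack with
normal crossings. We call a stack $\fX\ra X$ that is locally of this
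form a \emph{crossing stack}. It has a restricted conormal sheaf, given
by Friedman's formula. Our main result is Theorem \ref{main}:
\emph{Log structures on $X$ with toric models are equivalent to crossing
stacks over $X$ together with an extension of the restricted conormal
sheaf.} There is no condition on the toric varieties or on the ground
field, and the boundary components may have any positive multiplicities.
If $X$ is reduced or the characteristic is zero, the crossing stacks
belonging to a given atlas form a gerbe for an explicit sheaf of finite
cyclic groups. If $X$ is reduced and the models are regular in
codimension two, there is exactly one such stack, and the theorem of
Schr\"oer and Siebert holds on it without the Gorenstein hypothesis
(Theorem \ref{atlas theorem}).

The stacks are boundary divisors of the canonical stacks of Cox
\cite{Cox} and Satriano \cite{Satriano}, and we construct them in the
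language of Borne and Vistoli \cite{BV}. For nodal curves they are
twisted curves. Their relation to log structures is due to Olsson
\cite{Olsson07}, and our cyclic groups generalize the ghost
automorphisms of Abramovich, Corti and Vistoli \cite{ACV}.

Our second aim is to show that, for reduced $X$, the existence problem
is decided in codimension two. Extendibility of the restricted conormal
sheaf may be tested outside any closed subset of codimension three. If
only the ghost sheaf is given, without an atlas, log structures still
extend across such subsets, unless the indices $n(\sigma)$ and
$n(\sigma^\vee)$ of a defining cone and its dual have a common factor.
For each such cone the extension property fails (Theorem \ref{purity}).
Over the standard log point, it was known that the conditions live in
codimension two (\cite{GS}, Theorem 3.22, and \cite{CR}).

We treat only toric divisors supported on the whole boundary. This
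excludes the nontoroidal atlases allowed in \cite{SS}, Theorem 5.3, and
the general smooth log atlases proposed in \cite{SS}, Section 9.

\section{Toric divisors and log atlases}
\label{setup}

In this section we fix notation. Throughout, $k$ is a field and $X$ is a
quasiseparated algebraic space of finite type over $k$. Sheaves and log
structures live on the \'etale site. We refer to \cite{KKato} for log
structures and to \cite{Giraud} for gerbes.

Let $N\neq0$ be a lattice with dual $M$, and let $\sigma\subset N_\RR$
be a strictly convex rational polyhedral cone of full dimension, with
primitive ray generators $v_1,\ldots,v_r$. We regard $M$ as a sublattice
of $\ZZ^r$, with coordinates $p_i=\langle p,v_i\rangle$, and set
$$
P=M\cap\NN^r,\qquad Z=\Spec k[P],\qquad M_i=\{p\in M\mid p_i=0\}.
$$
The facet $P\cap M_i$ generates $M_i$, and $P$ contains elements with
$p_i=1$. A tuple $m=(m_1,\ldots,m_r)$ of positive integers defines the
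toric Weil divisor
$$
Z_m=\Spec k[P]/(\chi^p\mid p_i\geq m_i\text{ for all }i),
$$
which inherits a log structure from $Z$. For $m=(1,\ldots,1)$ it is the
reduced boundary $\partial Z$.

\begin{definition}
A log structure $\shM$ on $X$ is \emph{toroidal} if it is \'etale
locally induced by smooth morphisms $U\ra Z_m$. A \emph{toroidal atlas}
is a maximal subgerbe $\shG$ of the stack of toroidal log structures.
\end{definition}

We call such a morphism a \emph{chart}, and write it as a homomorphism
$\alpha:P\ra\Gamma(U,\O_U)$. It is \emph{centered} at a point $x$ if it
maps $x$ to the fixed point $0\in Z$. Near any orbit, $Z_m$ is the
product of a torus with the corresponding divisor for a face of
$\sigma$. Hence every point has a centered chart.

Given a chart centered at $x$, we write $A=\O_{X,\bar x}$ for the strict
henselization, $\fm$ for its maximal ideal, and $\kappa=A/\fm$. By
flatness, sums, intersections and annihilators of monomial ideals in $A$
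can be computed on exponents. In particular, these ideals form a
distributive lattice. For $0\leq a\leq m_i$ set
$$
\fp_i^{(a)}=(\alpha(p)\mid p_i\geq a),\qquad
\fp_i=\fp_i^{(1)},\qquad \fq_i=\fp_i^{(m_i)}.
$$
The rings $A_i=A/\fp_i$ are normal domains, and $\bigcap\fq_i=0$. So the
rays of $\sigma$ correspond to the branches of $X$ at $x$, and $m_i$ is
the length of $A_{\fp_i}$.

Let $\shE$ be the direct image of the constant sheaf $\NN$ on the
normalization of $X_{\mathrm{red}}$. Its stalks are the free monoids on
the branches, and the multiplicities form a section
$m\in\Gamma(X,\shE)$. The ghost sheaf $\sqM=\shM/\O_X^\times$ has
generic stalks $\NN$. Generization thus gives a canonical inclusion
$\sqM\subset\shE$, with stalk $P\subset\NN^r$ at $x$. Isomorphisms of
log structures respect this inclusion, so we need not fix framings of
ghost sheaves. The gtc-atlases of \cite{SS} are the toroidal atlases for
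which $X$ is reduced and the models $Z$ are Gorenstein and regular in
codimension two.

For a local section $p$ of $\sqM^{\mathrm{gp}}$, let $\Lambda_p$ be the
invertible sheaf whose generators are the lifts of $p$ to
$\shM^{\mathrm{gp}}$. If $p$ lies in $\sqM$, it comes with a map
$\Lambda_p\ra\O_X$.

\begin{lemma}
\label{change}
Let $\alpha$ be a chart centered at $x$, and let $\alpha':P\ra A$ be a
monoid homomorphism with $\alpha'(p)A=\alpha(p)A$ for all $p$. Then
$\alpha'$ is, near $x$, a chart for a toroidal log structure with the
same ghost sheaf.
\end{lemma}

\begin{proof}
Clearly $\alpha'$ defines a morphism to $Z_m$ near $x$, and it numbers
the branches as $\alpha$ does. Both morphisms extend the maximal ideal
$\mathfrak r\subset\O_{Z_m,0}$ to the same ideal $\fa\subset A$, and
both induce surjections
$$
\mathfrak r^n/\mathfrak r^{n+1}\otimes_kA/\fa\lra\fa^n/\fa^{n+1}.
$$
For $\alpha$ these are bijective. For $\alpha'$ they are therefore
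surjections between free modules of the same finite rank, hence
bijective too. By the local flatness criterion, $\alpha'$ is flat at
$x$. It has the same fiber as $\alpha$, so it is smooth at $x$.
\end{proof}

\section{Automorphisms of toroidal log structures}

Let $\shG$ be a toroidal atlas. We now compute the automorphism sheaf
$\shA$ of its objects. In a centered chart we have
$\shM_{\bar x}=P\times A^\times$, so
$$
\shA_{\bar x}=\{h\in\Hom(M,A^\times)\mid
h(p)\alpha(p)=\alpha(p)\text{ for all }p\in P\}.
$$
These groups are abelian. Hence $\shA$ is defined on all of $X$, and
$\shG$ has a class $[\shG]\in H^2(X,\shA)$.

Consider the ideals
$$
J_i=\Ann(\fp_i)=\fp_i^{(m_i-1)}\cap\bigcap_{j\neq i}\fq_j.
$$
The nonzero monomials in $J_i$ are those with $p_i=m_i-1$ and
$p_j\geq m_j$ for $j\neq i$. So the sum $J=\sum J_i$ is direct, and
$J_iJ_j=0$ for $i\neq j$. If $m_i\geq2$ we also have $J_i^2=0$. The
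ideal $J$ is proper unless $r=m_1=1$. These ideals define a closed
subspace $D\subset X$ supported on the singular locus, which is reduced
if $X$ is. Set
$$
\shK=\ker(\O_X^\times\ra\O_D^\times).
$$
An element of $\shK_{\bar x}$ is uniquely a product $u_1\cdots u_r$ of
units $u_i\in1+J_i$. Since $u_i\alpha(p)=\alpha(p)$ for $p_i>0$, the
formula
\begin{equation}
\label{K to A}
h(p)=u_1^{p_1}\cdots u_r^{p_r}
\end{equation}
defines a homomorphism $\shK\ra\shA$, which does not depend on charts.
It is injective, because $h\bmod\fq_i$ determines $u_i\bmod\fq_i$, and
$J_i\cap\fq_i=0$. We set
$$
\shF=\shA/\shK.
$$
For $r\geq2$, define
$$
n_{ij}=[M:M_i+M_j]\quad(i\neq j),\qquad
n(\sigma)=[M:M_1+\ldots+M_r].
$$
The quotient groups in question are finite cyclic, and $n(\sigma)$
divides each $n_{ij}$. In particular, $n(\sigma)=1$ as soon as one
two-dimensional face of $\sigma$ is regular.

\begin{proposition}
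\label{band}
If $A$ is reduced and $r\geq2$, then
$\shF_{\bar x}=\Hom(M/\sum M_i,\kappa^\times)$. If $r=1$, or if $A$ is
nonreduced and all $n_{ij}$ are invertible in $k$, then
$\shF_{\bar x}=1$.
\end{proposition}

\begin{proof}
Let $h\in\shA_{\bar x}$. For $p\in P\cap M_i$, the element $\alpha(p)$
is a nonzerodivisor in $A/\fq_i$, so $h(p)\equiv1\bmod\fq_i$. Hence
there is a unit $u_i\in A/\fq_i$ with $h(p)\equiv u_i^{p_i}$ for all
$p\in M$. Choose $p\in P$ with $p_i=1$. The annihilator of $\alpha(p)$
in $A/\fq_i$ is $\fp_i^{(m_i-1)}/\fq_i$, whence
\begin{equation}
\label{congruence}
u_i\equiv1\mod\fp_i^{(m_i-1)}.
\end{equation}
This settles the case $r=1$. Now let $r\geq2$. The reduction
$\bar h:M\ra\kappa^\times$ kills all $M_i$, and by (\ref{congruence}) it
is trivial if some $m_i\geq2$. If $A$ is reduced, every character of
$M/\sum M_i$ occurs. Indeed, it lifts to a character with values in the
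roots of unity of $A$, and $\alpha(p)=0$ unless $p$ lies in some $M_i$.

Elements of $\shK_{\bar x}$ have $\bar h=1$, and it remains to prove the
converse. For $j\neq i$ choose $p\in M_j$ with $p_i=n_{ij}$. Evaluating
$h$ on $p$ gives $u_i^{n_{ij}}=1$ in the local ring $A/(\fq_i+\fq_j)$.
The residue of $u_i$ is $1$, and by assumption this ring is reduced or
$n_{ij}$ is invertible. In both cases $u_i=1$ in $A/(\fq_i+\fq_j)$. By
(\ref{congruence}) and distributivity, $u_i$ lifts to $1+J_i$. With
these lifts, (\ref{K to A}) holds modulo every $\fq_i$, and hence in
$A$.
\end{proof}

Suppose that $X$ is reduced or that $k$ has characteristic zero. Then
$\shF$ has finite cyclic stalks of order invertible in $k$. It is
constructible, because the characters used in the proof trivialize it
along the preimage of each orbit after a separable extension of $k$. If
$X$ is reduced and the models are regular in codimension two, then
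$\shF=1$, in agreement with \cite{SS}, Theorem 4.4.

\begin{remark}
In general $\shF$ need not be finite. In characteristic $q>0$, take the
divisor $t^2=0$ in the toric surface $yz=t^q$. Then $J=(ty,tz)$. The
automorphisms with $h(y)=h(z)=1$ and $h(t)=1+ct$, for $c\in k$, are
distinct modulo $\shK$. Theorems \ref{main} and \ref{atlas theorem}
include such cases.
\end{remark}

\section{Crossing stacks}
\label{stacks}

We next attach a stack with normal crossings to each toroidal log
structure. Grade the ring $k[z_1,\ldots,z_r]/(z^m)$ by $\ZZ^r/M$, and
let $G$ be the corresponding diagonalizable group scheme. The part of
degree zero is the coordinate ring of $Z_m$, so we obtain a morphism
$$
\fZ_m=\bigl[\Spec\bigl(k[z_1,\ldots,z_r]/(z^m)\bigr)/G\bigr]\lra Z_m.
$$

\begin{definition}
A \emph{crossing stack} over $X$ is an algebraic stack $\pi:\fX\ra X$
that is, \'etale locally on $X$, isomorphic to $U\times_{Z_m}\fZ_m$ for
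some smooth morphism $U\ra Z_m$.
\end{definition}

In the smooth topology $\fX$ is locally a hypersurface $z^m=0$. The
functor $\pi_*$ is exact on quasicoherent sheaves, and
$\pi_*\O_\fX=\O_X$. Since $v_i$ is primitive, the degrees of the $z_j$
with $j\neq i$ generate $\ZZ^r/M$. Hence $\pi$ is an isomorphism over
the open set $X^\circ$ where $X$ has only one branch. The preimage of
$X^\circ$ is the locus where only one $z_i$ vanishes, and it is
schematically dense. As the diagonal of $\fX\ra X$ is affine,
isomorphisms between crossing stacks have no nontrivial
$2$-automorphisms. We identify $2$-isomorphic isomorphisms. Since
algebraic stacks glue along \'etale coverings, crossing stacks then form
a stack in groupoids on the \'etale site of $X$.

Let $\shM$ be a toroidal log structure. For a scheme $T$, let $\Div_T$
be the symmetric monoidal stack of pairs $(L,s)$, where $L$ is an
invertible sheaf and $s:L\ra\O_T$ a linear map. We define a stack
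$\fX(\shM)$ as follows. An object over $g:T\ra X$ is an extension of the
symmetric monoidal functor $p\mapsto(g^*\Lambda_p\ra\O_T)$ on
$g^{-1}\sqM$ to a symmetric monoidal functor
$$
g^{-1}\shE\lra\Div_T,\qquad a\longmapsto(L^a,s^a),
$$
such that $s^m=0$.

\begin{proposition}
For every chart $\alpha$ of $\shM$ on $U$, we have
$\fX(\shM)|_U\simeq U\times_{Z_m}\fZ_m$.
\end{proposition}

\begin{proof}
By the definition of quotient stacks, an object of the right hand side
over $g:T\ra U$ consists of pairs $(L_1,s_1),\ldots,(L_r,s_r)$ and
generators $\epsilon_p$ of $L^p=\bigotimes L_i^{p_i}$, for $p\in M$,
such that
\begin{equation}
\label{tuples}
\epsilon_{p+p'}=\epsilon_p\epsilon_{p'},\qquad
s^p(\epsilon_p)=g^*\alpha(p)\quad\text{for }p\in P,\qquad s^m=0.
\end{equation}
This is an extension as above, with $P\subset\NN^r$ in place of
$\sqM\subset\shE$. The stalks of the latter sheaves at $y\in U$ are the
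quotients of $P$ and $\NN^r$ by faces. The face of $\NN^r$ is spanned by
the basis vectors $e_i$ for which $y$ does not map to the $i$-th toric
prime divisor. For such $i$ there is some $p\in P$ with $p_i>0$ and
$\alpha(p)$ invertible at $y$. By (\ref{tuples}), $s_i$ is invertible
over $y$. A pair $(L,s)$ with invertible $s$ is uniquely isomorphic to
the unit object, so the functors descend uniquely to the quotients.
\end{proof}

Thus $\fX(\shM)$ is a crossing stack, and every crossing stack is
locally of this form. In particular, it can be described by a chart
centered at any given point. Over $\Spec A$ we then have
$\fX=[\Spec B/G]$, where
$$
B=A\otimes_{\Gamma(\O_{Z_m})}k[z_1,\ldots,z_r]/(z^m),\qquad B_0=A.
$$
Coherent sheaves are finitely generated graded $B$-modules. The ideal
$\fn=\fm B+(z_1,\ldots,z_r)$ has quotient $\kappa$, and homogeneous
elements outside $\fn$ are units. So Nakayama's Lemma holds for graded
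modules and $\fn$. Looking at the degree of the fiber at $\fn$, we see
that the universal sheaves satisfy
\begin{equation}
\label{trivial}
L^a\simeq\O_\fX\quad\Longleftrightarrow\quad a\in M.
\end{equation}

\begin{lemma}
\label{cover}
Over $\Spec A$, let $L\ra Q$ and $L'\ra Q$ be surjections from
invertible sheaves onto a nonzero coherent sheaf on $\fX$. Then there is
an isomorphism $L\ra L'$ compatible with these maps.
\end{lemma}

\begin{proof}
The functor $\Hom(L,\cdot)$ is exact, so there is a compatible map
$L\ra L'$. It is nonzero modulo $\fn$, because $Q/\fn Q\neq0$. By
Nakayama's Lemma it is surjective, hence bijective.
\end{proof}

The image of the universal map $s_i$ is the ideal $\shI_i=(z_i)$. It
depends only on $\fX\ra X$ and the branch, since it defines the reduced
closure of the corresponding component of $\pi^{-1}(X^\circ)$. We have
$\Ann(\shI_i)=(z^m/z_i)$, with degree zero part $J_i$. Let
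$\fD\subset\fX$ be the closed substack with ideal $\sum\Ann(\shI_i)$.
Then $\pi_*\O_\fD=\O_D$, and the sheaves $\shI_i|_\fD$ are invertible.
Let $w_i$ be the largest divisor of $m_i$ that is invertible in $k$.
These numbers form a section $w\in\Gamma(X,\shE)$, and $w=m$ if $X$ is
reduced or the characteristic is zero.

\begin{definition}
The \emph{restricted conormal sheaf} of a crossing stack is the
invertible $\O_\fD$-module
$$
\shN_\fD=\bigotimes_i(\shI_i|_\fD)^{\otimes w_i}.
$$
An \emph{extension} of it is an invertible $\O_\fX$-module $\shN$
together with an isomorphism $\shN|_\fD\simeq\shN_\fD$.
\end{definition}

The product runs over the local branches. It is globally defined,
because $\shI_i=\O_\fX$ away from the $i$-th branch. For reduced $X$
this is Friedman's formula for the dual of $\shT^1$. On $\fX(\shM)$, the
maps $s_i$ induce isomorphisms $L_i|_\fD\simeq\shI_i|_\fD$. Hence the
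universal sheaf $L^w$ is an extension of $\shN_\fD$.

\section{Extensions of the restricted conormal sheaf}

We now show that the pair $(\fX(\shM),L^w)$ determines $\shM$. All
objects involved are of finite presentation, so stalks of isomorphism
sheaves may be computed over strict henselizations.

\begin{proposition}
\label{lifting}
Let $\shM,\shM'$ be toroidal log structures on $X$. Every
$X$-isomorphism $\phi:\fX(\shM)\ra\fX(\shM')$ is \'etale locally induced
by an isomorphism of log structures. The automorphisms of $\shM$ that
induce the identity on $\fX(\shM)$ form the sheaf $\shK$.
\end{proposition}

\begin{proof}
We work over $\Spec A$, with centered charts $\alpha:P\ra A$ and
$\alpha':P'\ra A$. A numbering of the branches makes both $M$ and $M'$
sublattices of $\ZZ^r$. Let $(L_i,s_i,\epsilon_p)$ be the universal
object (\ref{tuples}) on $\fX(\shM)$, and let
$(L_i',s_i',\epsilon'_p)$ be the object for $\alpha'$ that defines
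$\phi$.

Both $s_i$ and $s_i'$ have image $\shI_i$, because this ideal is
intrinsic. If $\shI_i\neq0$, Lemma \ref{cover} gives
$(L_i,s_i)\simeq(L'_i,s'_i)$. If $\shI_i=0$, then $J_i=A$, so $r=m_1=1$
and $\fX(\shM)=\Spec A$, and the same conclusion is obvious. We may
therefore assume $(L_i,s_i)=(L'_i,s'_i)$ for all $i$. Applying
(\ref{trivial}) to both stacks, we get $M=M'$ and hence $P=P'$. Now
$\epsilon'_p=h(p)\epsilon_p$ for a homomorphism $h:M\ra A^\times$, and
(\ref{tuples}) gives $\alpha'(p)=h(p)\alpha(p)$. So $h$ defines an
isomorphism of log structures that induces $\phi$.

An automorphism $h$ induces the identity if and only if the objects
$(L_i,s_i,\epsilon_p)$ and $(L_i,s_i,h(p)\epsilon_p)$ are isomorphic. An
isomorphism between them consists of units $u_i\in A^\times$ with
$u_is_i=s_i$ and $h(p)=\prod u_i^{p_i}$. The first condition means
$u_i\in1+J_i$, and the second is (\ref{K to A}).
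\end{proof}

We come to the main result.

\begin{theorem}
\label{main}
The functor $\shM\mapsto(\fX(\shM),L^w)$ is an equivalence from the
groupoid of toroidal log structures on $X$ to the groupoid of pairs
$(\fX,\shN)$, where $\fX$ is a crossing stack over $X$ and $\shN$ is an
extension of its restricted conormal sheaf.
\end{theorem}

\begin{proof}
Both sides are stacks on the \'etale site of $X$, so we may work over
$\Spec A$. There every crossing stack has the form $\fX(\shM)$. Any two
extensions of $\shN_\fD$ are isomorphic. This follows from Lemma
\ref{cover} if $\fD\neq\emptyset$, and from $\fX=\Spec A$ otherwise.
Thus the functor is essentially surjective.

Fix an isomorphism $\phi:\fX(\shM)\ra\fX(\shM')$. By Proposition
\ref{lifting}, the isomorphisms of log structures inducing $\phi$ form a
nonempty torsor under $\shK_{\bar x}$. The isomorphisms of pairs lying
over $\phi$ form a torsor under the automorphism group of the extension.
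This group consists of the units in $\Gamma(\O_\fX)=A$ that restrict to
$1$ on $\fD$, so it is again $\shK_{\bar x}$. By the last paragraph of
the preceding proof, the map between the two torsors is equivariant for
the homomorphism
$$
\shK_{\bar x}\lra\shK_{\bar x},\qquad
u_1\cdots u_r\longmapsto u_1^{w_1}\cdots u_r^{w_r},
$$
or for its reciprocal. This homomorphism is bijective: For each $i$,
either $w_i=1$, or $J_i^2=0$ and $w_i$ is invertible in $k$. Hence the
functor is fully faithful.
\end{proof}

We say that a crossing stack \emph{belongs to} a toroidal atlas $\shG$
if it is locally isomorphic to $\fX(\shM)$ with $\shM\in\shG$. By
Proposition \ref{lifting}, every crossing stack belongs to exactly one
atlas.

\begin{theorem}
\label{atlas theorem}
Let $\shG$ be a toroidal atlas on $X$.
\begin{enumerate}
\item[(i)] The atlas contains a global log structure if and only if
there is a crossing stack over $X$ that belongs to $\shG$ and whose
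restricted conormal sheaf extends.
\item[(ii)] A crossing stack belonging to $\shG$ exists if and only if
$[\shG]$ maps to zero in $H^2(X,\shF)$. In this case their isomorphism
classes form a torsor under $H^1(X,\shF)$.
\item[(iii)] Suppose $\shF=1$, which holds for example if $X$ is reduced
and the models are regular in codimension two. Then exactly one crossing
stack $\fX$ belongs to $\shG$, up to unique isomorphism. The global log
structures in $\shG$ correspond to the extensions of $\shN_\fD$ to
$\fX$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Theorem \ref{main}. By Proposition
\ref{lifting}, the crossing stacks belonging to $\shG$ form a gerbe with
band $\shA/\shK=\shF$, and $\shM\mapsto\fX(\shM)$ induces the quotient
map on bands. This gives (ii), and (iii) follows.
\end{proof}

If $k$ is separably closed, and $X$ is reduced or the characteristic is
zero, the group $H^1(X,\shF)$ is finite. So only finitely many stacks
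have to be tested in (i).

\begin{remark}
\label{descent}
Suppose that $w=m$ and that the divisors $Z_m\subset Z$ are Cartier,
that is, $m\in\Gamma(X,\sqM)$. Then $L^m=\pi^*\Lambda_m$ locally. Hence
$\shN_\fD$ is the pullback of an invertible sheaf $\shN_D$ on $D$, which
is glued from the sheaves $\Lambda_m|_D$, and its extensions to $\fX$
are the pullbacks of the extensions of $\shN_D$ to $X$. For gtc-atlases,
$\shN_D$ is the sheaf of \cite{SS}, Section 5, and Theorem
\ref{atlas theorem} (iii) gives back \cite{SS}, Theorem 7.5.
\end{remark}

Finally, we interpret trivializations of $\shN_\fD$. A morphism to the
standard log point is given by a section $t\in\Gamma(X,\shM)$ with image
$0\in\O_X$. It is \emph{vertical} if $t$ lies in no proper face of a
stalk of $\shM$.

\begin{corollary}
Suppose that the lengths of the generic local rings of $X$ are
invertible in $k$. Then fine saturated log structures on $X$ with a
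vertical smooth morphism to the standard log point are equivalent to
crossing stacks over $X$ with a trivialization of $\shN_\fD$.
\end{corollary}

\begin{proof}
Here $w=m$. A trivialization of $\shN_\fD$ amounts to an extension with
a generator. By Theorem \ref{main} we obtain toroidal log structures
with a generator of $L^m$. By (\ref{trivial}), a generator can exist
only if $m\in\Gamma(X,\sqM)$, and it is then the same as a lift
$t\in\Gamma(X,\shM)$ of $m$.

Such a lift is vertical. In a centered chart, write
$t=(m,u^{m_1})\in P\times A^\times$. By Lemma \ref{change}, the
homomorphism $p\mapsto(p,u^{p_1})$ is again a chart, and it sends $m$ to
$t$. The order of the torsion in $M/\ZZ m$ divides $m_1$. So the
morphism is smooth by Kato's criterion (\cite{KKato}, Theorem 3.5, and
\cite{FKato}, Theorem 4.1).

Conversely, for a smooth morphism this criterion gives strict smooth
maps $U\ra\Spec k[P']/(\chi^t)$, where $P'$ is fine and saturated and
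the torsion of its group has order invertible in $k$. After localizing
at a point we may split $P'=P'^\times\oplus P$. Since
$\Spec k[P'^\times]$ is smooth, we obtain a chart $U\ra Z_m$, where $m$
is the image of $t$ in $P$. All $m_i$ are positive by verticality.
\end{proof}

\section{Local Picard groups}
\label{picard}

To extend log structures across closed subsets, we need to know the
invertible sheaves on punctured spectra. In this section $X$ is reduced,
we fix a centered chart with $\dim A\geq3$, and we set
$V=\Spec A\setminus\{\fm\}$. Toric varieties are Cohen--Macaulay, and so
are the ideals of their boundaries (\cite{BH}, Theorem 6.3.5). Hence $A$
is Cohen--Macaulay. Moreover, $J=\bigoplus J_i$ is a maximal
Cohen--Macaulay module, so $A/J$ is zero or has depth at least two.

A nonzero face $\tau\subset\sigma$ defines the orbit closure
$Z(\tau)=\Spec k[P\cap\tau^\perp]$ and the ring
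$A_\tau=A/\sum_{v_i\in\tau}\fp_i$. This ring is a normal domain of
dimension $\dim A+1-\dim\tau$. Let $V_\tau=V\cap\Spec A_\tau$, and write
$V_i$ if $\tau$ is the $i$-th ray. For monomial ideals $\fa_j$, the
sequence
\begin{equation}
\label{gluing}
0\lra A/\bigcap\fa_j\lra\prod A/\fa_j\lra\prod A/(\fa_j+\fa_l)
\end{equation}
is exact, as one checks on monomials.

We call the faces of $\sigma$ of dimension two and three \emph{edges}
and \emph{polygons}, thinking of $\sigma$ as the cone over a polytope.
The graph of a polytope is connected, and its cycles are generated by
the boundaries of the polygons. Applying connectedness also to the
vertex figures, we see that any two edges are linked by a chain in which
consecutive members are adjacent edges of a polygon.

\begin{lemma}
\label{injective}
The map $\Pic(V)\ra\prod\Pic(V_i)$ is injective.
\end{lemma}

\begin{proof}
Let $L$ be invertible on $V$, with generators $f_i$ on $V_i$. For an
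edge $\tau$ with rays $v_i,v_j$, write $f_i=g_{ij}f_j$ on $V_\tau$.
Since $A_\tau$ is normal of dimension at least two,
$g_{ij}\in A_\tau^\times$. The product of the $g_{ij}$ around a polygon
$\omega$ is $1$ in the domain $A_\omega$, because this holds on
$V_\omega\neq\emptyset$.

For a nonzero face $\tau$, let $E_\tau$ be the $A_\tau$-module with
generators $f_i$ for $v_i\in\tau$, and relations $f_i=g_{ij}f_j$ for the
edges of $\tau$. By the preceding paragraph it is free of rank one. We
have $E_{\tau'}=E_\tau\otimes A_{\tau'}$ for $\tau\subset\tau'$, and
compatible identifications $E_\tau|_{V_\tau}=L|_{V_\tau}$. Choose
compatible generators of the $E_\tau$ by descending induction, starting
with $\tau=\sigma$. This is possible, because by (\ref{gluing}) the
generators for all $\tau'\supsetneq\tau$ lift to a common element of
$E_\tau$, which generates by Nakayama's Lemma. Again by (\ref{gluing}),
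the resulting generators on the $V_i$ glue to a generator of $L$.
\end{proof}

Let $\St(\tau)$ be the union of the facets of $\sigma$ containing
$\tau$, so that $\St(0)=\partial\sigma$. It spans $N_\RR$ if $\tau$ has
codimension at least two. Let $\PL(\St(\tau))$ be the group of functions
on $\St(\tau)$ that agree on each of these facets with an element of
$M$. Such a function $\varphi$ defines an invertible sheaf $\O(\varphi)$
on a toric open neighborhood of $Z(\tau)\setminus\{0\}$ in $Z$,
generated by $\chi^\ell$ over a facet on which $\varphi=\ell$.
Multiplication by $\chi^\ell$ gives isomorphisms
$c_\ell:\O(\varphi)\ra\O(\varphi+\ell)$.

\begin{proposition}
\label{Pic}
If $\dim A_\sigma>0$, then $\Pic(V)=0$. If $\dim A_\sigma=0$, then
$\varphi\mapsto\O(\varphi)$ induces bijections
$$
\PL(\partial\sigma)/M\lra\Pic(V)\quad\text{and}\quad
\PL(\St(\tau))/M\lra\Pic(V_\tau),
$$
where $\tau$ is any ray or edge.
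\end{proposition}

\begin{proof}
Let $\tau$ be a ray or an edge. Then $\Pic(V_\tau)\subset\Cl(A_\tau)$.
The divisor class group of a log regular local ring is isomorphic to
that of its monoid, via the natural map (\cite{Ishiro}, Main Theorem B).
So the pullback $\Cl(Z(\tau))\ra\Cl(A_\tau)$ is bijective. The morphism
$\Spec A_\tau\ra Z(\tau)$ is flat and meets every orbit. Hence the
pullback of a toric divisor is Cartier at a point if and only if the
divisor is Cartier along the corresponding orbit.

If $\dim A_\sigma>0$, then $V_i$ contains a point over $0\in Z$. Thus
$\Pic(V_i)=0$, and Lemma \ref{injective} applies. Now let
$\dim A_\sigma=0$, so that $\dim\sigma\geq4$. We get
$\Pic(V_\tau)=\Pic(Z(\tau)\setminus\{0\})$. After subtracting an element
of $M$, any $\varphi\in\PL(\St(\tau))$ vanishes on $\tau$. So the second
bijection is the usual description of a toric Picard group. Since the
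stars of rays and edges span $N_\RR$ and the graph is connected, the
first map is injective.

For surjectivity, let $L\in\Pic(V)$, and choose isomorphisms
$\theta_i:L|_{V_i}\ra\O(\varphi_i)|_{V_i}$. For an edge $\tau$ with rays
$v_i,v_j$, there is a unique $\ell_{ij}\in M$ with
$\varphi_i-\varphi_j=\ell_{ij}$ on $\St(\tau)$. On $V_\tau$ we have
$\theta_i\theta_j^{-1}=g_{ij}c_{\ell_{ij}}$ with
$g_{ij}\in A_\tau^\times$. Let $\ell$ be the sum of the $\ell_{ij}$
around a polygon $\omega$. Then $\ell\in\omega^\perp$, and
$\chi^\ell\prod g_{ij}=1$ on $V_\omega$. So $\chi^\ell$ is a unit of
$A_\omega$, which forces $\ell=0$.

Therefore the $\ell_{ij}$ form a coboundary on the graph, and after
changing the $\varphi_i$ by elements of $M$ they vanish. The graph of
each facet is connected, so the $\varphi_i$ now glue to some
$\varphi\in\PL(\partial\sigma)$. By Lemma \ref{injective},
$L\simeq\O(\varphi)$.
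\end{proof}

\begin{corollary}
\label{H1}
We have $H^1(V,\shK)=0$.
\end{corollary}

\begin{proof}
By the depth estimate for $A/J$, the map
$A^\times\ra\Gamma(V\cap D,\O_D^\times)$ is surjective. It remains to
see that $\Pic(V)\ra\Pic(V\cap D)$ is injective, and we may assume
$\dim A_\sigma=0$. Suppose that $\O(\varphi)$ has a generator on
$V\cap D$. For each edge $\tau$, the function $\varphi$ then agrees on
$\St(\tau)$ with some $\ell_\tau\in M$, and the generator restricts to
$c_{\ell_\tau}(1)$ times a unit of $A_\tau$. For two edges $\tau,\tau'$
of a polygon $\omega$, the monomial $\chi^{\ell_\tau-\ell_{\tau'}}$ is
thus a unit of $A_\omega$. Hence all $\ell_\tau$ coincide, and
$\varphi\in M$.
\end{proof}

\section{Purity in codimension three}

In this section $X$ is reduced, and $W\subset X$ is a closed subset of
codimension at least three. We use the following reduction twice.
Suppose that isomorphisms between the objects under consideration extend
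uniquely across closed subsets of $W$, also on \'etale neighborhoods. An
object on $X\setminus W$ then extends to a largest open subset. To show
that this is $X$, it suffices to extend the object from $V$ to $\Spec A$
at a generic point of the complement. Indeed, such an extension spreads
out to an \'etale neighborhood, and descends by uniqueness.

\begin{proposition}
Let $\fX$ be a crossing stack over $X$. Every extension of $\shN_\fD$
over $X\setminus W$ comes from a unique extension over $X$.
\end{proposition}

\begin{proof}
By the proof of Theorem \ref{main}, the extensions form a $\shK$-gerbe.
Sections of $\shK$ extend uniquely across $W$, because $X$ and $D$ have
depth at least two there. Now use the reduction above and Corollary
\ref{H1}.
\end{proof}

If no stack or atlas is given along $W$, we need a rigidity property of
polytopes. The counting argument in its proof goes back to Steinitz's
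study of realizations of three-dimensional polytopes \cite{SR}.

\begin{lemma}
\label{rigidity}
Suppose $\dim\sigma\geq4$. Let $\Theta:\partial\sigma\ra N_\RR$ be a map
such that each induced map $\St(v_i)\ra N_\RR/\RR v_i$ is the
restriction of a linear map. Then $\Theta$ is the restriction of a
linear map.
\end{lemma}

\begin{proof}
Let $\tau$ be an edge with rays $v_i,v_j$. Since
$\RR v_i\cap\RR v_j=0$, the map $\Theta$ agrees on $\St(\tau)$ with a
linear map $\Theta_\tau$, which is unique. Given a polygon $\omega$ and
a ray $v_i\in\omega$, let $\tau,\tau'$ be the two edges of $\omega$
containing $v_i$. It suffices to show that all differences
$\Theta_\tau-\Theta_{\tau'}$ are zero. Such a difference has image in
$\RR v_i$ and vanishes on $\St(\omega)$. If $\dim\sigma\geq5$, this star
spans $N_\RR$, and we are done.

If $\dim\sigma=4$, then $\omega$ is a facet, with inner normal
$\ell_\omega$, and the difference equals
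$a_{i\omega}\,\ell_\omega\otimes v_i$ for some $a_{i\omega}\in\RR$.
Summing the differences around a facet and around a ray, we obtain
$$
\sum_{v_i\in\omega}\pm a_{i\omega}v_i=0\quad\text{for each }\omega,
\qquad
\sum_{\omega\ni v_i}\pm a_{i\omega}\ell_\omega=0\quad\text{for each }i.
$$
Any three extremal rays of a strictly convex cone are linearly
independent. So each of these sums has either no nonzero term or at
least four. Consider the bipartite graph that joins $v_i$ to $\omega$
whenever $a_{i\omega}\neq0$, and discard its isolated vertices. All
degrees are at least four. The graph is simple and planar, since it can
be drawn on the boundary of our three-dimensional polytope. By Euler's
formula, a nonempty simple bipartite planar graph has average degree
less than four. Hence all $a_{i\omega}$ vanish.
\end{proof}

Let $\shP\subset\shE$ be a subsheaf that is \'etale locally the ghost
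sheaf of a toroidal log structure. Write $\sigma_x$ for the cone dual to
$\shP_{\bar x}$. The generic points of the strata of $X$ are the points
with $\dim\sigma_x=\dim\O_{X,\bar x}+1$. Note that $n(\sigma^\vee)$ is
the index in $N$ of the subgroup generated by $N\cap\partial\sigma$.

\begin{theorem}
\label{purity}
\begin{enumerate}
\item[(i)] Suppose that $n(\sigma_x)$ and $n(\sigma_x^\vee)$ are coprime
for each $x\in W$ that is the generic point of a stratum. Then every
toroidal log structure on $X\setminus W$ with ghost sheaf $\shP$ extends
to a toroidal log structure on $X$ with ghost sheaf $\shP$, uniquely up
to unique isomorphism.
\item[(ii)] Let $\sigma$ be any cone of dimension at least four for
which $n(\sigma)$ and $n(\sigma^\vee)$ are not coprime. Then the
conclusion of {\rm(i)} fails for $X=\partial Z$ with its standard ghost
sheaf and $W=\{0\}$.
\end{enumerate}
\end{theorem}

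\begin{proof}
(i) Two toroidal log structures with ghost sheaf $\shP$ locally have
charts $\alpha,\alpha'$ with the same monoid. Isomorphisms between them
are homomorphisms $h:M\ra\O_X^\times$ with $\alpha'=h\alpha$. These
extend uniquely across $W$, since $X$ is Cohen--Macaulay. So it suffices
to extend the given log structure $\shM'$ from $V$ to $\Spec A$ at a
point $x\in W$. Choose a centered chart $\alpha:P\ra A$ for some
toroidal log structure with ghost sheaf $\shP$, and use the notation of
Section \ref{picard}. For $p\in M$, let $\Lambda_p'$ be the invertible
sheaf on $V$ defined by $\shM'$.

We claim that for $p\in P$, the image of $\Lambda'_p$ in $\O_{V_i}$ is
generated by $\alpha(p)$. If $p_i>0$, both ideals are zero. If $p_i=0$,
both are invertible ideals on the normal scheme $V_i$, and we compare
their orders at a point $y$ of codimension one. If $X$ has one branch at
$y$, both orders are zero. Otherwise $\shP_{\bar y}$ has rank two, and
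its facet $\{p_i=0\}$ is isomorphic to $\NN$. Charts centered at $y$
show that both orders equal the class of $p$ in this facet. This proves
the claim. In particular,
\begin{equation}
\label{facet trivial}
\Lambda'_p|_{V_i}\simeq\O_{V_i}\quad\text{for }p\in M_i.
\end{equation}

Next we show that all $\Lambda'_p$ are trivial. By Proposition
\ref{Pic}, we may assume that $x$ is the generic point of a stratum.
Lift the homomorphism $M\ra\Pic(V)$, $p\mapsto\Lambda_p'$ to
$\PL(\partial\sigma)$. The lift has the form
$p\mapsto\langle p,\Theta\rangle$ for a map
$\Theta:\partial\sigma\ra N_\RR$ that sends lattice points to lattice
points. By (\ref{facet trivial}) and Proposition \ref{Pic}, for
$p\in M_i$ the function $\langle p,\Theta\rangle$ agrees on $\St(v_i)$
with an element of $M$. So $\Theta$ is linear by Lemma \ref{rigidity},
and its transpose sends $\sum M_i$ into $M$. Hence $n(\sigma)\Theta$ is
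integral. Since $\Theta$ sends $N\cap\partial\sigma$ into $N$, the map
$n(\sigma^\vee)\Theta$ is integral as well. By coprimality $\Theta$ is
integral, and the $\Lambda_p'$ are trivial.

We can now lift $P\ra\Gamma(V,\shP)$ to a homomorphism
$P\ra\Gamma(V,\shM')$. Then $\shM'$ is the log structure associated to
the composite $\alpha':P\ra\Gamma(V,\O_V)=A$. By the claim and
normality, $\alpha'(p)A_i=\alpha(p)A_i$ for all $i$. Distributivity
gives
$$
\alpha'(p)\in\bigcap_i(\alpha(p)A+\fp_i)=\alpha(p)A.
$$
Write $\alpha'(p)=u\alpha(p)$. If $\alpha(p)\neq0$, it is nonzero in
some local domain $A_i$, and we see there that $u$ is a unit. So
$\alpha'(p)A=\alpha(p)A$ for all $p$, and Lemma \ref{change} provides
the extension.

(ii) Let $q$ be a prime dividing both indices. Choose a surjection
$a:M\ra\ZZ/q$ that kills all $M_i$, and some $b\in M\setminus qM$ whose
values on $N\cap\partial\sigma$ are divisible by $q$. Then
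$b/q\in\PL(\partial\sigma)$ defines an invertible sheaf $L$ on
$X\setminus W$ with a trivialization of $L^q$. By Proposition \ref{Pic},
$L$ is nontrivial on $V$. On $X$ we have $\chi^p=0$ unless $a(p)=0$.
Hence $p\mapsto(L^{a(p)},\chi^p)$ is a symmetric monoidal functor
$P\ra\Div_{X\setminus W}$. It defines a log structure $\shM'$ with
$\Lambda_p'=L^{a(p)}$. Locally, $\shM'$ is associated to a homomorphism
that sends each $p$ to a unit times $\chi^p$. By Lemma \ref{change} it
is toroidal, with the standard ghost sheaf. If it extended with this
ghost sheaf, all $\Lambda'_p$ would be trivial on $V$, a contradiction.
\end{proof}

Together with Theorem \ref{main}, this gives a criterion that needs no
atlas.

\begin{corollary}
Suppose that $n(\sigma_x)$ and $n(\sigma_x^\vee)$ are coprime whenever
$\dim\sigma_x\geq4$. This holds, for example, if each such cone has at
least one regular edge. Let $X'\subset X$ be the open union of the
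strata of codimension at most two. Then $X$ has a toroidal log structure
with ghost sheaf $\shP$ if and only if there is a crossing stack over
$X'$, with ghost sheaf $\shP$, whose restricted conormal sheaf extends.
\end{corollary}

\begin{remark}
The exception in Theorem \ref{purity} occurs even for Gorenstein cones.
Let $\sigma$ be the positive orthant, with the lattice
$$
N=\Bigl\{a\in\ZZ^4\Bigm| a_1\equiv a_2\equiv a_3\equiv a_4\bmod2,\quad
\sum a_i\equiv0\bmod4\Bigr\}.
$$
The ray generators $v_i=4e_i$ have value $1$ under the integral form
$\frac14\sum a_i$. They are congruent modulo $2N$, so $n(\sigma)$ is
even. The lattice points in $\partial\sigma$ have even coordinates, and
$(1,1,1,1)\in N$, so $n(\sigma^\vee)$ is even.

The bound on the codimension is also optimal. On the surface
$z_1z_2z_3=0$ minus the origin, take a trivialization of $\shN_D$ that
does not extend to the origin. The resulting log structure has no
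toroidal extension with ghost sheaf $\shE$, because the generator of
$\Lambda_m$ would extend too.
\end{remark}

\section{Double curves and a cubical surface}
\label{examples}

We close with examples showing that the criterion of \cite{SS}, taken on
$X$ itself, needs both of its hypotheses. Let $k$ be algebraically
closed of characteristic different from two.

\begin{example}
Let $X=X_1\cup X_2$ consist of two smooth surfaces meeting transversally
in a smooth curve $D$, and let $n\geq2$ be invertible in $k$. We use the
Gorenstein model $Z=\{yz=t^n\}$, whose monoid is generated by $(n,0)$,
$(0,n)$ and $m=(1,1)$. A chart sends $y,z$ to local generators of the
ideals of $X_1,X_2$. Since units have $n$-th roots \'etale locally, any
two charts give locally isomorphic log structures. So we obtain an atlas
$\shG$, with $\shF=\mu_{n,D}$.

For each $\shM\in\shG$, the sheaf $\Lambda_m|_D$ is an $n$-th root of
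$$
(\Lambda_{(n,0)}\otimes\Lambda_{(0,n)})|_D=(\shT^1)^\vee,\qquad
\shT^1=N_{D/X_1}\otimes N_{D/X_2}.
$$
An automorphism $h$ acts on this root by $h(m)|_D$. Thus $\shK$ acts
trivially and $\shF$ acts faithfully. It follows that the crossing
stacks belonging to $\shG$ are equivalent to the $n$-th roots of
$(\shT^1)^\vee$, the root being the sheaf $\shN_D$ of Remark
\ref{descent}.

First glue a line in $\PP^2$ to a fiber in $\PP^1\times\PP^1$. Then
$\shT^1$ has degree one, so $\shG$ has no crossing stack and no global
log structure. Yet every invertible sheaf on $D$ extends to $X$.

Next glue two copies of $\PP^2$ along a smooth cubic by the identity,
and take $n=2$. There are four crossing stacks, one for each square root
of $\O_D(-6)$. Only the root $\O_D(-3)$ extends to $X$. So the choice of
the stack in Theorem \ref{atlas theorem} (i) matters.
\end{example}

\begin{example}
Let $C$ be the union of two copies of $\PP^1$, with $\infty$ on the
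first glued to $0$ on the second. Call the remaining points $0$ and
$\infty$ its ends. Let $Y\subset C^3$ be the reduced locus where at
least one coordinate is an end. It consists of $24$ quadrics, arranged
like the unit squares on the surface of a cube of side two. Let $\iota$
be the involution that acts by $-1$ on every $\PP^1$ in every
coordinate, and consider the projective surface $X=Y/\iota$.

The involution has $26$ fixed points, and away from their images $X$ has
normal crossings. At the $8$ corners of the cube, $Y$ is given by
$z_1z_2z_3=0$, and $X$ is the boundary of the toric variety
$\mathbb{A}^3/{\pm1}$, which is not Gorenstein. At the other $18$ fixed
points, $Y$ is given by $z_1z_2=z_3z_4=0$, and $X$ is the boundary of
$\{z_1z_2=z_3z_4\}/{\pm1}$. Both models have isolated singularities, so
they are regular in codimension two. On the complement $X'$ of the $26$
points, toroidal log structures with ghost sheaf $\shE$ are locally
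isomorphic by Proposition \ref{lifting}. Hence our charts, together with
the normal crossing charts on $X'$, define an atlas $\shG$ with
$\shA=\shK$.

Fix a quadric $Q\subset Y$. It contains four fixed points, exactly one
of which is a corner. Suppose that $\shG$ has an object on an open set
$U\subset X$ containing the images of these four points. Its sheaf
$\Lambda_m$ on $U\cap X'$ pulls back to an $\iota$-linearized invertible
sheaf on a dense open subset of $Q$. Taking the double dual of an
equivariant coherent extension, we extend it to a linearized invertible
sheaf on $Q$. The action on the fiber at a fixed point is determined by
the local model. At the corner the sheaf is generated by the equation
$z_1z_2z_3$ of $Y$, so $\iota$ acts by $-1$. At the other three points
it is generated by $z_1z_2$, so $\iota$ acts by $+1$. But for any
linearization of $\O_Q(a,b)$, the four signs are
$$
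\varepsilon,\quad(-1)^a\varepsilon,\quad(-1)^b\varepsilon,\quad
(-1)^{a+b}\varepsilon,
$$
and their product is $+1$. This is a contradiction.

On the other hand, every invertible sheaf on the projective curve $D$ is
trivial on a neighborhood of the four points. So $[\shG]$ is not in the
image of $\Pic(D)\ra H^2(X,\shK)$. Equivalently, it has nonzero image in
$H^2(X,\O_X^\times)$, which cannot happen for gtc-atlases by \cite{SS},
Proposition 5.1.
\end{example}

\end{document}
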